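\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Exit}{\mathsf{Exit}}
\newcommand{\Ran}{\mathsf{Ran}}
\newcommand{\Ranu}{\mathsf{Ran}^{\mathsf{u}}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Emb}{\mathsf{Emb}}
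\newcommand{\St}{\mathsf{St}}
\newcommand{\cylr}{\mathsf{cylr}}
\newcommand{\aff}{\mathsf{aff}}
\newcommand{\Th}{\mathbf{\Theta}}
\newcommand{\Tact}{\mathbf{\Theta}_n^{\mathsf{act}}}
\newcommand{\Texit}{\mathbf{\Theta}_n^{\mathsf{exit}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Configuration spaces of Euclidean space and $\mathbf{\Theta}_n$ by straight lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cepek proved that the active part of Joyal's category $\mathbf{\Theta}_n$ localizes to the exit-path $\infty$-category of the unital Ran space of $\R^n$. We give a short, self-contained proof. The functor is written down by linear interpolation between configurations. That it is a localization follows from a deformation of exit-paths and from the fact that stars of Fox--Neuwirth cells are open and star-shaped. No theory of stratified spaces is used.
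\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The homotopy type of a configuration space of $\R^n$ is governed by planar trees of height $n$. Such trees label the Fox--Neuwirth cells \cite{FN}, and they are also the objects of Joyal's category $\Th_n$. Ayala--Hepworth \cite{AH} used this to recover each configuration space from $\Th_n$, and predicted a version in which the number of points varies. Cepek \cite{Cep} proved such a version, for an $\infty$-category of configurations whose points may split or disappear. We give a new proof of Cepek's theorem, starting from the following picture.

\subsubsection*{Trees and straight lines}
A planar tree of height $n$ can be drawn with its level-$k$ vertices in $\R^k$, each lying over its parent. The vertices at level $n$ then form a configuration in $\R^n$. An active morphism $T\to T'$ assigns to each point $a$ of the second configuration a point $\sigma(a)$ of the first. Move from $\sigma(a)$ to $a$ along a straight line, for all $a$ at once. At every positive time the moving points lie in the Fox--Neuwirth cell of the second configuration, so they are distinct. Thus a morphism of trees gives an exit-path. In the same way a string of morphisms gives an affine simplex, and there are no coherences to arrange.

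\subsubsection*{Main results}
Definitions are recalled in \S\ref{sec:exit} and Appendix~\ref{sec:theta}.

\begin{theorem}[Cepek; Thm.~\ref{thm:main}]\label{thm:intro}
Let $n\geq 1$. Linear interpolation defines a functor
\[
L\colon \Tact\longrightarrow \Exit\bigl(\Ranu(\R^n)\bigr)
\]
over $\Fin^\op$, and this functor is the localization on the morphisms that are bijective on level-$n$ vertices.
\end{theorem}

We also prove directly that the target is an $\infty$-category. The nonunital version of the theorem needs no further work.

\begin{cor}[Cepek; Cor.~\ref{cor:nonunital}]
The functor $L$ restricts to a localization $\Texit\to\Exit\bigl(\Ran(\R^n)\bigr)$.
\end{cor}

\subsubsection*{Approach}
Fix a tree $T$ with configuration $x\colon S\hookrightarrow\R^n$, and a map of finite sets $\sigma\colon A\to S$. We compare two spaces: the space of exit-paths out of $x$ over $\sigma$, and the classifying space of the morphisms over $\sigma$ from $T$ to healthy trees. Each maps to the space $\Conf(\sigma)$ of maps $A\to\R^n$ that are injective on the fibers of $\sigma$. We show that both maps are equivalences, the first in Lemma~\ref{lem:split} and the second in Lemmas~\ref{lem:nerve} and~\ref{lem:local}. A formal argument with presheaves (Lem.~\ref{lem:criterion}) then gives the theorem.

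\subsubsection*{Relation to earlier work}
The proof in \cite{Cep} introduces an intermediate $\infty$-category of configurations refined by Fox--Neuwirth cells. It establishes the Segal conditions through the constructible bundles of \cite{AFR} (for the unital Ran space, over any connected smooth manifold), and identifies the intermediate $\infty$-category with $\Tact$. It then verifies the hypothesis of Mazel-Gee's theorem \cite{MG}, using a pruning adjunction, the conical smoothness of Whitney stratifications, and the monodromy of Cartesian fibrations. None of these steps is needed here.

Several of our ingredients have precedents, although we prove all of them.
\begin{itemize}
\item Drawing the levels of a tree compatibly in $\R,\dots,\R^n$, and the use of straight-line paths, come from \cite{Cep}. The case $p=1$ of Lemma~\ref{lem:split} is a form of the description there of the fibers of the source map. Boavida de Brito--Weiss contract spaces of exit-paths for a similar purpose in \cite[\S3]{BW}.
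\item Lemma~\ref{lem:trees} is the branching condition of \cite[\S5]{AH}, written in coordinates. The description of trees as towers of finite sets is Batanin's; see \cite{Bat}.
\item Lemma~\ref{lem:nerve} is a nerve lemma in the manner of McCord \cite{McC}. For a whole configuration space it gives \cite[Thm.~A]{AH}, which is in turn contained in \cite{BFSV}.
\item Lemma~\ref{lem:criterion} is a variant of the computation of mapping spaces in a localization by a colimit of representable presheaves, as in \cite[Thm.~7.2.8]{Cis} and \cite[Thm.~2.2]{ACK}. Our indexing category is not contractible: it models a configuration space.
\end{itemize}
What is new is the route. We construct the functor directly, and we compare both of its sides with the single space $\Conf(\sigma)$.

\subsubsection*{Use of \texorpdfstring{$\infty$}{infinity}-categories}
We model $\infty$-categories by complete Segal spaces \cite{Rez}. An \emph{equivalence} of topological spaces is a weak homotopy equivalence, colimits of spaces are homotopy colimits, and $\B J$ is the realization of the nerve of a category $J$. The \emph{localization} $q\colon\C\to\C[W^{-1}]$ is the universal functor inverting $W$. Beyond the definitions, we use the following standard facts; for the first two see \cite[\S7.1]{Cis} and \cite[\S2.2.1, \S3.3.4]{HTT}.
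\begin{enumerate}
\item[(F1)] The functor $q$ is essentially surjective. Restriction $q^*$ is fully faithful on presheaves of spaces, and its image consists of the presheaves that invert $W$. For its left adjoint $q_!$, the unit at a representable presheaf is the map $\Map(-,z)\to\Map(q-,qz)$ induced by $q$.
\item[(F2)] The colimit of a functor from $J$ to spaces maps naturally to $\B J$. For a set-valued functor, it is the classifying space of the category of elements. Taking colimits identifies the functors that invert every morphism of $J$ with spaces over $\B J$; the inverse takes homotopy fibers.
\item[(F3)] A union of two open subsets, or of two subcomplexes of a CW complex, is their homotopy pushout along their intersection.
\end{enumerate}

\subsubsection*{Linear overview}
\S\ref{sec:exit} defines the target and shows that it is an $\infty$-category. \S\ref{sec:FN} proves two lemmas on Fox--Neuwirth cells. \S\ref{sec:part1} constructs $L$, and \S\ref{sec:part2} shows that it is a localization. \S\ref{sec:nonunital} treats the nonunital case. Appendix~\ref{sec:theta} unwinds the definition of $\Tact$.

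\section{Exit-paths in the unital Ran space}\label{sec:exit}

Fix $n\geq1$ and put $V=\R^n$. For a finite set $A$, possibly empty, we give the vector space $V^A$ the norm $\|y\|=\max_a|y(a)|$, and write $\Conf(A)\subset V^A$ for the subspace of injections. For a map $\sigma\colon A\to S$ of finite sets, put
\[
\Conf(\sigma)=\{\,y\in V^A \mid y \text{ is injective on each fiber of }\sigma\,\}\ \supset\ \Conf(A).
\]

\begin{observation}\label{obs:invariance}
The space $\Conf(\sigma)$ is preserved by multiplication by positive scalars, and by translation by $x\sigma$ for any $x\in V^S$. If $\sigma$ is a bijection then $\Conf(\sigma)=V^A$ is contractible.
\end{observation}

Write $e_0,\dots,e_p$ for the vertices of $\Delta^p$ and $t=(t_0,\dots,t_p)$ for barycentric coordinates, and regard $\Delta^{k-1}\subset\Delta^k$ as the face $t_k=0$. Consider a string of maps of finite sets
\[
S_\bullet=\bigl(S_0\xleftarrow{\ \sigma_1\ }S_1\longleftarrow\cdots\xleftarrow{\ \sigma_p\ }S_p\bigr).
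\]
Its \emph{reversed cylinder} $\cylr(S_\bullet)$ is obtained from $\coprod_k S_k\times\Delta^k$ by identifying $(s,t)\in S_k\times\Delta^{k-1}$ with $(\sigma_k s,t)$. Let $\Emb(S_\bullet)$ be the space of topological embeddings $\cylr(S_\bullet)\hookrightarrow V\times\Delta^p$ over $\Delta^p$, with the compact-open topology. The cylinder is compact, and its fiber over a point of $\Delta^k\setminus\Delta^{k-1}$ is $S_k$. So such an embedding is a tuple $f=(f_0,\dots,f_p)$ of continuous maps $f_k\colon\Delta^k\to V^{S_k}$ with
\begin{equation}\label{eq:emb}
f_k(t)=f_{k-1}(t)\,\sigma_k\ \text{ if } t_k=0,
\qquad
f_k(t)\in\Conf(S_k)\ \text{ if } t_k>0,
\end{equation}
and the topology is that of uniform convergence. A monotone map $\alpha\colon[q]\to[p]$ acts by $(\alpha^*f)_j=f_{\alpha(j)}\circ\alpha_*|_{\Delta^j}$, and isomorphisms of strings act by relabeling.

\begin{definition}[\S2, \cite{Cep}]\label{def:exit}
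Regard $\Fin^\op$ as the complete Segal space whose $p$th space is the groupoid of strings $S_\bullet$ of length $p$. Then
\[
\E=\Exit\bigl(\Ranu(\R^n)\bigr)
\]
is the simplicial space over $\Fin^\op$ that corresponds to the presheaf $S_\bullet\mapsto\Emb(S_\bullet)$. That is, $\E_p$ is the colimit of the spaces $\Emb(S_\bullet)$ over this groupoid, and its homotopy fiber over $S_\bullet$ is $\Emb(S_\bullet)$.
\end{definition}

Thus the objects over $A$ form the space $\Conf(A)$. The morphisms over $\sigma\colon A\to S$ form the space $\Emb(\sigma)$, with source $f_0\in\Conf(S)$ and target $f_1(e_1)\in\Conf(A)$.

\subsection{\texorpdfstring{$\Exit\bigl(\Ranu(\R^n)\bigr)$ is an $\infty$-category}{The exit-path infinity-category}}

\begin{prop}\label{prop:segal}
The simplicial space $\E$ is a complete Segal space. A morphism of $\E$ is invertible if and only if it lies over a bijection.
\end{prop}

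We deduce this from a lemma that will be used again in \S\ref{sec:part2}. Write $S_{<p}$ and $f_{<p}$ for a string and an embedding with the last term omitted.

\begin{lemma}\label{lem:split}
For $p\geq1$, the following map is a homotopy equivalence:
\[
\Emb(S_\bullet)\longrightarrow\Emb(S_{<p})\times\Conf(\sigma_p),
\qquad
f\longmapsto\bigl(f_{<p},\,f_p(e_p)\bigr).
\]
\end{lemma}

\begin{proof}
Put $\sigma=\sigma_p$, and let $\pi\colon\Delta^p\to\Delta^{p-1}$ be the affine retraction with $\pi(e_p)=e_{p-1}$. Let $G$ be the space of continuous maps $g\colon\Delta^p\to V^{S_p}$ that vanish on $\Delta^{p-1}$ and satisfy $g(t)\in\Conf(\sigma)$ when $t_p>0$. By Observation~\ref{obs:invariance}, the formula
\begin{equation}\label{eq:g}
f_p(t)=f_{p-1}(\pi t)\,\sigma+g(t)
\end{equation}
identifies $\Emb(S_\bullet)$ with the subspace of $Z=\Emb(S_{<p})\times G$ on which the right-hand side is injective whenever $t_p>0$.

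\emph{Step 1: the inclusion $\Emb(S_\bullet)\subset Z$ is a homotopy equivalence.}
We make $g$ small by sliding $t$ toward $\pi t$. Put $t^\lambda=(1-\lambda)\pi t+\lambda t$. Then $\pi(t^\lambda)=\pi t$, and the last coordinate of $t^\lambda$ is $\lambda t_p$.

Let $(f_{<p},g)\in Z$ and $t_p>0$. The last coordinate of $\pi t\in\Delta^{p-1}$ is positive, so $f_{p-1}(\pi t)$ is injective. Let $\delta\in(0,1]$ be the largest number at most $1$ such that distinct points of this configuration are at distance at least $3\delta$. The function
\[
\lambda\longmapsto\lambda+\max_{0\leq\mu\leq\lambda}\|g(t^\mu)\|
\]
on $[0,1]$ is continuous and strictly increasing, vanishes at $0$, and is at least $1$ at $1$. It therefore takes the value $\delta$ at exactly one $\ell\in(0,1]$. The function and $\delta$ depend continuously on $(f_{<p},g,t)$, so $\ell$ does too, by uniqueness and compactness of $[0,1]$. For $u\in[0,1]$ define
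\[
g_u(t)=g\bigl(t^{\,1-u+u\ell}\bigr)\ \text{ if } t_p>0,
\qquad
g_u(t)=0\ \text{ if } t_p=0.
\]
This is jointly continuous in all variables, including where $t_p=0$, because $|t^\lambda-t|\leq 2t_p$ for every $\lambda\in[0,1]$. So $(f_{<p},g)\mapsto(f_{<p},g_u)$ is a homotopy of $Z$ that starts at the identity.

This homotopy preserves $\Emb(S_\bullet)$, since it replaces $f_p(t)$ by $f_p(t^\lambda)$ for some $\lambda>0$. It also ends in $\Emb(S_\bullet)$. Indeed, put $g_1$ in \eqref{eq:g} and let $t_p>0$. Two elements of the same fiber of $\sigma$ are separated by $g_1(t)$. Two elements of different fibers are at least $3\delta$ apart in the first summand, while $\|g_1(t)\|\leq\delta$. Hence the end of the homotopy is a homotopy inverse to the inclusion.

\emph{Step 2: the map $G\to\Conf(\sigma)$, $g\mapsto g(e_p)$, is a homotopy equivalence.}
It has the section $y\mapsto(t\mapsto t_p\,y)$. The maps
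\[
t\longmapsto\frac{t_p}{(1-u)t_p+u}\;g\bigl((1-u)t+ue_p\bigr),\qquad u\in[0,1],
\]
taken to be $0$ where $t_p=0$, lie in $G$ and deform $g$ to $t\mapsto t_p\,g(e_p)$. The formula is jointly continuous: the scalar lies in $[0,1]$ and is continuous except at $u=t_p=0$, where the second factor vanishes.

Together, the two steps show that $f\mapsto(f_{<p},g(e_p))$ is a homotopy equivalence. The map in the statement is its composite with the homeomorphism $(f_{<p},y)\mapsto(f_{<p},\,y+f_{p-1}(e_{p-1})\sigma)$ of $\Emb(S_{<p})\times\Conf(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:segal}]
Since $\Fin^\op$ satisfies the Segal condition, we may check that condition on the fibers over each string. We must show that
\[
\begin{tikzcd}
\Emb(S_\bullet)\ar[r]\ar[d] & \Emb(\sigma_p)\ar[d]\\
\Emb(S_{<p})\ar[r] & \Conf(S_{p-1})
\end{tikzcd}
\]
is a homotopy pullback for $p\geq2$. Lemma~\ref{lem:split} compatibly identifies both vertical maps with projections that have fiber $\Conf(\sigma_p)$, which proves this.

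Let $\E_1^{\mathsf{bij}}\subset\E_1$ be the union of the components lying over bijections. It contains all invertible morphisms. For a bijection $\sigma\colon A\to S$, the source map $\Emb(\sigma)\to\Conf(S)$ is an equivalence, by Lemma~\ref{lem:split} and Observation~\ref{obs:invariance}. So the source map $\E_1^{\mathsf{bij}}\to\E_0$ is an equivalence, and hence so is its section, the degeneracy $\E_0\to\E_1^{\mathsf{bij}}$. It follows that every morphism in $\E_1^{\mathsf{bij}}$ is invertible and that $\E$ is complete.
\end{proof}

\subsection{Statement of the main result}
The category $\Tact$ lies over $\Fin^\op$ by the functor that sends a tree to its set of level-$n$ vertices (Appendix~\ref{sec:theta}). Let $W$ be the class of morphisms of $\Tact$ lying over bijections.

\begin{theorem}\label{thm:main}
For every $n\geq1$, the functor $L\colon\Tact\to\E$ over $\Fin^\op$ of Construction~\ref{con:L} exhibits $\E$ as the localization $\Tact[W^{-1}]$.
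\end{theorem}

\section{The Fox--Neuwirth preorder}\label{sec:FN}

We order maps $A\to V$, injective or not, by the coincidences and inequalities among their coordinates.

\begin{definition}
For $v,w\in V$ and $1\leq k\leq n$, write $v\leq_k w$ if $v_i=w_i$ for all $i<k$ and $v_k\leq w_k$. For $x,y\in V^A$, write $x\preceq y$ if
\[
y(a)\leq_k y(b)\ \Longrightarrow\ x(a)\leq_k x(b)
\qquad\text{for all } a,b\in A \text{ and all } k.
\]
This is a preorder with finitely many equivalence classes, called \emph{cells}. The \emph{star} of $x$ is $\St(x)=\{y\in V^A\mid x\preceq y\}$.
\end{definition}

The cells contained in $\Conf(A)$ are the Fox--Neuwirth cells.

\begin{lemma}\label{lem:cells}
The preorder has the following properties.
\begin{enumerate}
\item If $x\preceq y$ and $y(a)=y(b)$, then $x(a)=x(b)$. In particular $\Conf(A)$ is upward closed.
\item If $x_i\preceq x_p$ for $0\leq i\leq p$, and $t\in\Delta^p$ has $t_p>0$, then $\sum_i t_ix_i$ lies in the cell of $x_p$.
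\item The set $\St(x)$ is open in $V^A$ and star-shaped about $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $v=w$ if and only if $v\leq_n w$ and $w\leq_n v$.

(2) Which relations $\leq_k$ hold between two points depends only on the position and sign of the first nonzero coordinate of their difference. Fix $a,b\in A$ and put $d_i=x_i(b)-x_i(a)$. If $d_p=0$, then all $d_i=0$ by (1). Otherwise, after exchanging $a$ and $b$ if necessary, the first nonzero coordinate of $d_p$ is positive; say it is the $k$th. Then $x_p(a)\leq_k x_p(b)$, so every $d_i$ has its first $k-1$ coordinates zero and its $k$th nonnegative. Hence the first nonzero coordinate of $\sum_i t_id_i$ is also the $k$th, and is positive.

(3) The star is defined by finitely many open conditions, namely $y(a)\not\leq_k y(b)$ for those $(a,b,k)$ with $x(a)\not\leq_k x(b)$. It is star-shaped about $x$ by (2).
\end{proof}

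Let $U\subset V^A$ be upward closed. It is a union of stars, hence open. It is also a preordered set, and $\B U$ will denote the classifying space of this preordered set, with the topology of $U$ forgotten. By Lemma~\ref{lem:cells}(2) there is a continuous map
\[
\aff\colon\B U\longrightarrow U,
\qquad
(y_0\preceq\cdots\preceq y_p;\ t)\longmapsto\textstyle\sum_i t_iy_i,
\]
which is natural for inclusions.

\begin{lemma}\label{lem:nerve}
For every upward closed $U\subset V^A$, the map $\aff\colon\B U\to U$ is an equivalence.
\end{lemma}

\begin{proof}
We induct on the number of cells in $U$; the empty case is trivial. Choose a minimal element $y\in U$. Let $U_1=\St(y)$, and let $U_2$ be $U$ with the cell of $y$ removed. Both are upward closed, and $U=U_1\cup U_2$. A chain lies in any $U_i$ that contains its first element, so $\B U=\B U_1\cup\B U_2$, with intersection $\B(U_1\cap U_2)$. The lemma holds for $U_2$ and $U_1\cap U_2$ by induction. It holds for $U_1$ because both sides are contractible: $y$ is an initial object of $U_1$, and $U_1$ is star-shaped about $y$. Now apply (F3).
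\end{proof}

\begin{lemma}\label{lem:local}
Let $\sigma\colon A\to S$ be a map of finite sets and let $x\in\Conf(S)$. Put
\[
U(x,\sigma)=\St(x\sigma)\cap\Conf(A).
\]
Then the inclusion $U(x,\sigma)\subset\Conf(\sigma)$ is an equivalence.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cells}(1), every $y\in\St(x\sigma)$ separates elements of different fibers of $\sigma$. So $U(x,\sigma)=\St(x\sigma)\cap\Conf(\sigma)$. For $0<u\leq1$, the map
\[
h_u(y)=(1-u)\,x\sigma+u\,y
\]
preserves $\Conf(\sigma)$ by Observation~\ref{obs:invariance}, and preserves $\St(x\sigma)$ by Lemma~\ref{lem:cells}(3). Since $\St(x\sigma)$ is an open neighborhood of $x\sigma$, any given compact set is carried into it by $h_u$ for small $u$. Hence every map $(D^m,\partial D^m)\to(\Conf(\sigma),U(x,\sigma))$, $m\geq0$, is homotopic as a map of pairs to a map into $U(x,\sigma)$.
\end{proof}

\section{Part 1 of the proof: the functor}\label{sec:part1}

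We use the following model of $\Tact$. Appendix~\ref{sec:theta} derives it from the definition by wreath products.

\begin{definition}\label{def:tree}
A \emph{tree} $T$ is a tower of finite sets $T_n\to\cdots\to T_1\to T_0=\ast$, together with injections $T_k\hookrightarrow\R^k$ that commute with the projections $\R^k\to\R^{k-1}$ forgetting the last coordinate. The last coordinate linearly orders each fiber of $T_k\to T_{k-1}$. A \emph{morphism} $T\to T'$ is a map of towers in the opposite direction, $(T'_k\to T_k)_k$, that is weakly increasing on each fiber; no other compatibility with the injections is required. Its \emph{top component} is the map $T'_n\to T_n$.

We write $x_T\in\Conf(T_n)$ for the top injection. A tree is \emph{healthy} if $T_n\to T_k$ is surjective for all $k\geq1$.
\end{definition}

Each $y\in\Conf(A)$ determines a healthy tree $\langle y\rangle$. Its top level is $A$, with $x_{\langle y\rangle}=y$, and its level $k$ is the projection of $y(A)$ to $\R^k$ for $0<k<n$.

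\begin{lemma}\label{lem:trees}
Let $T$ and $T'$ be trees, and let $\sigma\colon T'_n\to T_n$ be a map.
\begin{enumerate}
\item If $\sigma$ is the top component of a morphism $T\to T'$, then $x_T\sigma\preceq x_{T'}$.
\item If $T'$ is healthy and $x_T\sigma\preceq x_{T'}$, then $\sigma$ is the top component of exactly one morphism $T\to T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,b\in T_n$, the relation $x_T(a)\leq_k x_T(b)$ says exactly that the images of $a$ and $b$ in $T_k$ lie in one fiber over $T_{k-1}$, in weakly increasing order. Morphisms preserve this relation, which proves (1).

For (2), let $k\geq1$. Two elements of $T'_n$ have the same image in $T'_k$ if and only if they are related by $\leq_k$ in both directions, and then the same holds for their images under $\sigma$. So $\sigma$ descends along the surjection $T'_n\to T'_k$ to a unique map $T'_k\to T_k$. By surjectivity these maps form a map of towers. It is weakly increasing on fibers because $\sigma$ preserves each relation $\leq_k$.
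\end{proof}

\begin{construction}\label{con:L}
Let $T^0\to\cdots\to T^p$ be a string of morphisms of trees. Put $S_i=T^i_n$ and $x_i=x_{T^i}$, and for $i\leq k$ let $\sigma_{ik}\colon S_k\to S_i$ be the top component of $T^i\to T^k$. Define
\[
f_k(t)=\sum_{i=0}^k t_i\,x_i\sigma_{ik}\ \in V^{S_k},\qquad t\in\Delta^k.
\]
The first condition in \eqref{eq:emb} is immediate. For the second, Lemma~\ref{lem:trees}(1) gives $x_i\sigma_{ik}\preceq x_k$. So when $t_k>0$, the map $f_k(t)$ lies in the cell of $x_k$ and is injective, by Lemma~\ref{lem:cells}. Thus $f\in\Emb(S_\bullet)$.

Since the formula is affine in $t$, it commutes strictly with all face and degeneracy maps. It therefore defines a map of simplicial spaces from the nerve of $\Tact$ to $\E$ over $\Fin^\op$, that is, a functor
\[
L\colon\Tact\longrightarrow\E,\qquad L(T)=x_T.
\]
\end{construction}

\begin{observation}\label{obs:J}
Let $J_A$ be the preordered set $(\Conf(A),\preceq)$. By Lemma~\ref{lem:trees}(2), the assignment $y\mapsto\langle y\rangle$ is a functor $J_A\to\Tact$ that sends every morphism to one with top component $\mathrm{id}_A$. Its composite with $L$ therefore factors through the fiber of $\E$ over $A$. This fiber is the simplicial space
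\[
[p]\longmapsto\Emb(A=\cdots=A)=\Map\bigl(\Delta^p,\Conf(A)\bigr),
\]
which is the $\infty$-groupoid $\Conf(A)$. A chain $y_0\preceq\cdots\preceq y_p$ is sent to the simplex $t\mapsto\sum_i t_iy_i$. So the induced map $\B J_A\to\Conf(A)$ is $\aff$, and it is an equivalence by Lemma~\ref{lem:nerve}.
\end{observation}

\section{Part 2 of the proof: the localization}\label{sec:part2}

Theorem~\ref{thm:main} follows from two lemmas. The first is a general criterion, and the second verifies its main hypothesis.

\begin{lemma}\label{lem:criterion}
Let $L\colon\C\to\D$ be an essentially surjective functor of essentially small $\infty$-categories that inverts a class $W$ of morphisms. Let $\iota\colon J\to\C$ be a functor from a small category. Assume that
\begin{enumerate}
\item[(a)] $\iota$ sends every morphism into $W$, and each object of $\C$ admits a morphism in $W$ to some $\iota j$;
\item[(b)] for each $c\in\C$, the functor $L$ induces an equivalence
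\[
\colim_{j\in J}\Map_\C(c,\iota j)\longrightarrow\colim_{j\in J}\Map_\D(Lc,L\iota j).
\]
\end{enumerate}
Then $L$ exhibits $\D$ as $\C[W^{-1}]$.
\end{lemma}

\begin{lemma}\label{lem:compare}
Let $T$ be a tree and $A$ a finite set. The map
\[
\colim_{y\in J_A}\Hom_{\Tact}\bigl(T,\langle y\rangle\bigr)\longrightarrow\colim_{y\in J_A}\Map_\E(x_T,y)
\]
induced by $L$ is a coproduct of equivalences, indexed by the underlying maps $\sigma\colon A\to T_n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
Write $q\colon\C\to\C'=\C[W^{-1}]$ and $L\simeq L'q$. The map in (b) factors as
\[
\colim_j\Map_\C(c,\iota j)\longrightarrow\colim_j\Map_{\C'}(qc,q\iota j)\longrightarrow\colim_j\Map_\D(Lc,L\iota j).
\]
By (F1), the first arrow is the value at $c$ of the unit $F\to q^*q_!F$ for the presheaf $F=\colim_j\Map_\C(-,\iota j)$. By (b), $F$ is restricted from $\D$, so it inverts $W$. Hence the unit is an equivalence. The second arrow is then an equivalence as well.

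The second arrow is a map over $\B J$, and by (a) both of its diagrams invert every morphism of $J$. Taking fibers and using (F2), we find that
\[
\Map_{\C'}(qc,q\iota j)\longrightarrow\Map_\D(Lc,L\iota j)
\]
is an equivalence for all $c$ and $j$. By (a), every object of $\C'$ is equivalent to some $q\iota j$. So $L'$ is fully faithful. It is essentially surjective because $L$ is.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Put $x=x_T$. The functor $L$ lies over $\Fin^\op$, and every morphism of $J_A$ lies over $\mathrm{id}_A$. So both diagrams, and the map between them, split according to the underlying map $\sigma\colon A\to T_n$. Fix $\sigma$ and put $U=U(x,\sigma)$.

By Lemma~\ref{lem:trees}, the $\sigma$-summand of $\Hom(T,\langle y\rangle)$ is a point if $y\in U$ and is empty otherwise. By (F2) its colimit is $\B U$, which maps to $\B J_A$ by the inclusion.

Let $\Emb(\sigma)_x$ be the homotopy fiber over $x$ of the source map $\Emb(\sigma)\to\Conf(T_n)$. By the definition of mapping spaces in a Segal space, the $\sigma$-summand of $\Map_\E(x,y)$ is the homotopy fiber over $y$ of the target map $\Emb(\sigma)_x\to\Conf(A)$, naturally in $y$ in the $\infty$-groupoid $\Conf(A)$. By Observation~\ref{obs:J} and (F2), its colimit over $J_A$ is $\Emb(\sigma)_x$, and the projection to $\B J_A\simeq\Conf(A)$ is the target map.

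The map between the two colimits lies over $\B J_A$. It is therefore the top arrow of a homotopy commutative diagram
\[
\begin{tikzcd}[column sep=large]
\B U\ar[r]\ar[d,hook] & \Emb(\sigma)_x\ar[d,"\mathrm{target}"] & \\
\B J_A\ar[r,"\aff"] & \Conf(A)\ar[r,hook] & \Conf(\sigma).
\end{tikzcd}
\]
The composite $\Emb(\sigma)_x\to\Conf(\sigma)$ is an equivalence by Lemma~\ref{lem:split} with $p=1$. The composite $\B U\to\Conf(\sigma)$ is $\aff\colon\B U\to U$ followed by the inclusion $U\subset\Conf(\sigma)$, so it is an equivalence by Lemmas~\ref{lem:nerve} and~\ref{lem:local}. Hence the top arrow is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functor $L$ inverts $W$ by Proposition~\ref{prop:segal}. It is essentially surjective because $L\langle y\rangle=y$. We apply Lemma~\ref{lem:criterion} with
\[
J=\coprod_{r\geq0}J_{\{1,\dots,r\}},\qquad \iota(y)=\langle y\rangle.
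\]
Morphisms of $J$ are sent into $W$ by Observation~\ref{obs:J}. Given a tree $T$, choose a bijection $\sigma\colon\{1,\dots,r\}\to T_n$. Lemma~\ref{lem:trees}(2) gives a morphism $T\to\langle x_T\sigma\rangle$ with top component $\sigma$, and this morphism is in $W$. So (a) holds. Condition (b) is Lemma~\ref{lem:compare}, summed over $r$.
\end{proof}

\section{The nonunital version}\label{sec:nonunital}

Let $\Fin^{\mathsf{surj}}_{\neq\emptyset}$ be the category of nonempty finite sets and surjections. As in \cite{Cep}, let $\Exit\bigl(\Ran(\R^n)\bigr)$ be the pullback of $\E$ to $(\Fin^{\mathsf{surj}}_{\neq\emptyset})^\op$. Let $\Texit\subset\Tact$ consist of the healthy trees with $T_n\neq\emptyset$ and the morphisms that are surjective at every level. For a morphism between healthy trees, surjectivity of the top component implies surjectivity at every level.

\begin{cor}\label{cor:nonunital}
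The restriction $L\colon\Texit\to\Exit\bigl(\Ran(\R^n)\bigr)$, which lies over $(\Fin^{\mathsf{surj}}_{\neq\emptyset})^\op$, is the localization on the morphisms with bijective top component.
\end{cor}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with $r\geq1$. The functor $\iota$ now lands in $\Texit$, and for $T\in\Texit$ the morphism $T\to\langle x_T\sigma\rangle$ lies in $\Texit$. The map in (b) is the coproduct of those summands in Lemma~\ref{lem:compare} for which $\sigma$ is surjective, so it is an equivalence.
\end{proof}

\appendix

\section{The category \texorpdfstring{$\Tact$}{of active morphisms}}\label{sec:theta}

We recall Berger's definition \cite{Ber}. Let $\Th_0$ be the terminal category and put $\Th_n=\mathbf{\Delta}\wr\Th_{n-1}$. An object of $\Th_n$ is a symbol $[s](X_1,\dots,X_s)$ with $X_i\in\Th_{n-1}$. A morphism from it to $[s'](Y_1,\dots,Y_{s'})$ consists of a monotone map $\alpha\colon[s]\to[s']$ and morphisms $X_i\to Y_j$ for all $i,j$ with $\alpha(i-1)<j\leq\alpha(i)$. The category in Cepek's theorem is the iterated wreath product
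\[
\Tact=\mathbf{\Delta}^{\mathsf{act}}\wr\Th_{n-1}^{\mathsf{act}}.
\]
Its morphisms are those for which $\alpha(0)=0$, $\alpha(s)=s'$, and all $X_i\to Y_j$ lie in $\Th_{n-1}^{\mathsf{act}}$.

\begin{observation}
If $\alpha$ preserves endpoints, each $j\in\{1,\dots,s'\}$ satisfies $\alpha(i-1)<j\leq\alpha(i)$ for exactly one $i$. The assignment $j\mapsto i$ identifies such $\alpha$ with weakly increasing maps $\{1,\dots,s'\}\to\{1,\dots,s\}$, compatibly with composition. Associate to $[s](X_1,\dots,X_s)$ the tower whose first level is $\{1<\dots<s\}$, with the tower of $X_i$ placed over $i$. By induction on $n$, this identifies $\Tact$ with the category of towers $T_n\to\cdots\to T_0=\ast$ of finite sets with linearly ordered fibers, where morphisms are as in Definition~\ref{def:tree}. The assembly functor $\Tact\to\Fin^\op$ becomes $T\mapsto T_n$.

Every such tower admits injections as in Definition~\ref{def:tree}: send an element of $T_k$ to $(i_1,\dots,i_k)$, where $i_m$ is the rank of its image in $T_m$ within its fiber. Forgetting the injections is therefore an equivalence, over $\Fin^\op$, from the category of Definition~\ref{def:tree} to $\Tact$.
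\end{observation}

\begin{remark}
One may instead call a morphism $T\to T'$ of $\Th_n$ active as soon as the partial map $T'_n\to T_n$ it induces is everywhere defined, as in \cite{AH}. Theorem~\ref{thm:main} holds for this larger category too. If $T'$ is healthy, each of its level-one vertices lies below a level-$n$ vertex, which forces $\alpha$ to preserve endpoints; by induction on $n$ there are no new morphisms into $T'$. For arbitrary $T'$, composing with $T'\to\langle x_{T'}\rangle$ shows that the new morphisms satisfy Lemma~\ref{lem:trees}(1). So Lemma~\ref{lem:trees} still holds, and the proof uses nothing else about morphisms of trees.
\end{remark}

\begin{thebibliography}{BFSV}

\bibitem[ACK]{ACK} K.~Arakawa, D.~Carranza and C.~Kapulkin, \emph{Derived mapping spaces of $\infty$-categories}, arXiv:2509.10288.

\bibitem[AFR]{AFR} D.~Ayala, J.~Francis and N.~Rozenblyum, \emph{A stratified homotopy hypothesis}, J. Eur. Math. Soc. \textbf{21} (2019), 1071--1178.

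\bibitem[AH]{AH} D.~Ayala and R.~Hepworth, \emph{Configuration spaces and $\Theta_n$}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2243--2254.

\bibitem[BFSV]{BFSV} C.~Balteanu, Z.~Fiedorowicz, R.~Schw\"anzl and R.~Vogt, \emph{Iterated monoidal categories}, Adv. Math. \textbf{176} (2003), 277--349.

\bibitem[Bat]{Bat} M.~Batanin, \emph{Symmetrisation of $n$-operads and compactification of real configuration spaces}, Adv. Math. \textbf{211} (2007), 684--725.

\bibitem[Ber]{Ber} C.~Berger, \emph{Iterated wreath product of the simplex category and iterated loop spaces}, Adv. Math. \textbf{213} (2007), 230--270.

\bibitem[BW]{BW} P.~Boavida de Brito and M.~Weiss, \emph{Spaces of smooth embeddings and configuration categories}, J. Topol. \textbf{11} (2018), 65--143.

\bibitem[Cep]{Cep} A.~Cepek, \emph{Higher-categorical combinatorics of configuration spaces of Euclidean space}, arXiv:1910.11980.

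\bibitem[Cis]{Cis} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Studies in Advanced Mathematics 180, Cambridge University Press, 2019.

\bibitem[FN]{FN} R.~Fox and L.~Neuwirth, \emph{The braid groups}, Math. Scand. \textbf{10} (1962), 119--126.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[MG]{MG} A.~Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. \textbf{19} (2019), 3217--3260.

\bibitem[McC]{McC} M.~McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966), 465--474.

\bibitem[Rez]{Rez} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\end{thebibliography}

\end{document}
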